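\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Ssc}{\mathscr{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sfr}{\mathfrak{s}}
\newcommand{\wC}{\widetilde{\C}}
\newcommand{\Ab}{\mathit{Ab}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Md}{\operatorname{Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sh}[1]{\langle #1\rangle}
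\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\dr}[1]{\overset{#1}{\dashrightarrow}}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Existence of localizations of extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we study whether an extriangulated category has universal localizations, and what they are when they exist. We embed every small extriangulated category into a universal abelian category with shift, bijectively on morphisms and on extensions of all positive degrees. Over a field, every localization induces a Serre quotient of these envelopes, with or without a calculus of fractions. We deduce that the Serre and Verdier quotients do not generalize to arbitrary thick subcategories: a quotient fails to exist for the module category of a seven-dimensional algebra, and existence is undecidable for finite-dimensional algebras. On the positive side, we construct the quotient by any generating or cogenerating thick subcategory. This requires only one half of the biresolving condition, and the result need not be a category of fractions.
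\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Extriangulated categories \cite{NP} form a common framework for exact and triangulated categories. An abelian category has a quotient by each Serre subcategory, and a triangulated category has one by each thick subcategory. Both quotients are characterized by a universal property among exact functors, and this property makes sense for every extriangulated category. The basic problem is whether it always has a solution. The following constructions are available.
\begin{itemize}
\item[(i)] The quotients of Serre \cite{Ga} and Verdier \cite{V}.
\item[(ii)] The localization of Nakaoka, Ogawa and Sakai \cite[Theorem 3.5]{NOS}, which requires a two-sided calculus of fractions modulo an ideal. It applies to biresolving subcategories and to a class of percolating subcategories, and contains (i) and the localizations in \cite{R,HKR}.
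\item[(iii)] B{\o}rve's quotient by the thick closure of a suitable rigid subcategory \cite{Bor}.
\item[(iv)] The constructions of Ogawa \cite{O} and Mochizuki--Ogawa \cite{MO}, which first shrink the extriangulated structure so that (ii) applies.
\end{itemize}
All of these are localizations of the underlying category, obtained under sufficient conditions. The general case has remained unclear; see for instance \cite[Section 3]{OS}. Given an enhancement, one can embed the category into a triangulated one \cite{C1,Kl} and take a Verdier quotient there, but the resulting universal property concerns only enhanced functors.

In this article we treat the universal problem itself, assuming neither fractions nor enhancements. After a review in Section~\ref{SecReview}, we associate to an extriangulated category $\C$ an abelian category $\A(\C)$ with a shift $\sh1$, namely the target of the universal $\Z$-indexed $\delta$-functor. A set $\Ssc$ of morphisms in $\C$ determines a Serre quotient $\A(\C)_\Ssc$ of it. The main results of Section~\ref{SecSerre} (Theorem~\ref{ThmMain} and Corollary~\ref{CorMain}) include the following.

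\begin{introthm}
Let $(\C,\E,\sfr)$ be a small extriangulated category.
\begin{enumerate}
\item We have $\E^n(X,Y)\cong\A(\C)(X,Y\sh n)$ for all $X,Y\in\C$ and $n\ge0$, where $\E^0=\C(-,-)$.
\item Suppose that $\C$ is linear over a field and that $Q\colon\C\to\D$ is universal among exact functors inverting $\Ssc$. Then $\A(\D)\simeq\A(\C)_\Ssc$. In particular,
\[ \E^n_\D(QX,QY)\cong\A(\C)_\Ssc(X,Y\sh n)\qquad(n\ge0). \]
\item In the situation of {\rm (2)}, an exact functor $G$ from $\D$ to a triangulated category sends every object to a direct summand of a finite direct sum of shifts of objects $GQX$.
\end{enumerate}
\end{introthm}

Thus, over a field, the Serre quotient governs every localization of extriangulated categories. Part (3) says that a localization may create shifts and summands, but no new cones. In Section~\ref{SecExistence} we examine both sides of this boundary.
\begin{itemize}
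\item[(A)] If every object admits a deflation from an object of a thick subcategory $\N$, then the quotient by $\N$ exists, has kernel $\N$, and is extension-closed in a triangulated category (Theorem~\ref{ThmGen}). No field is needed here. New objects do appear (Example~\ref{ExSing}), so these quotients lie outside the reach of (i)--(iv).
\item[(B)] Quotients do not exist in general. There is a counterexample in the module category of a seven-dimensional algebra, with $\N$ the kernel of an exact functor (Theorem~\ref{ThmNo}). Moreover, no algorithm decides whether the quotient exists, given a finite-dimensional algebra and a module generating $\N$ (Theorem~\ref{ThmUndec}).
\end{itemize}

Let us indicate the origins of the methods. For triangulated categories, (1) goes back to the abelianization of Freyd and Verdier \cite{F2,V}, and the relation between quotient functors and Serre quotients of abelianizations was studied by Krause \cite{K2}. Universal cohomology theories are obtained from free abelian categories in \cite{BVP}. The difficulty in our setting is that a representable functor does not come with a long exact sequence in negative degrees. Gorsky, Nakaoka and Palu \cite{GNP} construct one when there are enough projective or injective morphisms. We avoid such hypotheses by passing to double duals and then descending. Case (A) uses the stabilization of Heller, Keller--Vossieck and Beligiannis \cite{He,KV,Be}, and extends their description of singularity categories. In case (B), the encoding of a finitely presented algebra by a finite-dimensional one follows an idea of Neeman, Ranicki and Schofield \cite{NRS}.

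\bigskip

All extriangulated categories below are essentially small. Subcategories are full and closed under isomorphisms, and functors between preadditive categories are additive. For an abelian group $V$ we put $V^\vee=\Hom(V,\mathbb Q/\Z)$, and we write $\iota_V\colon V\to V^{\vee\vee}$ for the evaluation map. This notation is applied objectwise to functors with values in $\Ab$.

\section{Review on exact functors and $\delta$-functors}\label{SecReview}

We use the terminology of \cite[Section 2]{NOS}. Let $(\C,\E,\sfr)$ be an extriangulated category.

\begin{rem}
Let $A\xr xB\xr yC\dr\delta$ be an $\sfr$-triangle. We will use the following facts and their duals.
\begin{itemize}
\item[(E1)] (\cite[Corollary 3.12]{NP}) For any $X$, the sequence
\[ \C(X,A)\to\C(X,B)\to\C(X,C)\to\E(X,A)\to\E(X,B)\to\E(X,C) \]
is exact, where the third map is $c\mapsto c^*\delta$.
\item[(E2)] (\cite[Definition 2.4]{NOS}) For $c\colon C'\to C$ and an $\sfr$-triangle $A\xr{x'}B'\xr{y'}C'\dr{c^*\delta}$, there is $b$ with $bx'=x$ and $yb=cy'$ such that
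\[ B'\xr{\col{-y'}{b}}C'\oplus B\xr{[c\ y]}C\dr{x'_*\delta} \]
is an $\sfr$-triangle.
\item[(E3)] (\cite[Proposition 3.15]{NP}) For an $\sfr$-triangle $A'\xr{x'}B'\xr{y'}C\dr{\delta'}$, there are $\sfr$-triangles
\[ A\xr lM\xr{e'}B'\dr{y'^*\delta},\qquad A'\xr mM\xr eB\dr{y^*\delta'} \]
with $el=x$, $e'm=x'$, $ye=y'e'$ and $l_*\delta+m_*\delta'=0$.
\item[(E4)] (Axiom (ET4)$^\op$) For an $\sfr$-triangle $E\xr mC\xr zD\dr\rho$, there are $\sfr$-triangles
\[ K\xr fB\xr{zy}D\dr\theta,\qquad A\xr\alpha K\xr\beta E\dr{m^*\delta} \]
with $f\alpha=x$, $m\beta=yf$, $\alpha_*\delta=z^*\theta$ and $\beta_*\theta=\rho$.
\end{itemize}
\end{rem}

An \emph{exact functor} $\C\to\U$ is a functor $F$ together with a natural homomorphism $\phi\colon\E(C,A)\to\E_\U(FC,FA)$, sending $\sfr$-triangles to $\sfr$-triangles \cite{BTS}. A morphism $(F,\phi)\to(F',\phi')$ is a natural transformation $\eta$ with $(\eta_A)_*\phi(\delta)=(\eta_C)^*\phi'(\delta)$ for all $\delta$. These form a category $\Ex(\C,\U)$. Between triangulated categories, it is the category of triangle functors.

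\begin{dfn}\label{DefLoc}
For a set $\Ssc$ of morphisms in $\C$, let $\Ex_\Ssc(\C,\U)\subseteq\Ex(\C,\U)$ consist of the functors inverting $\Ssc$. A \emph{localization} of $\C$ by $\Ssc$ is an extriangulated category $\D$ with $Q\in\Ex_\Ssc(\C,\D)$ such that
\[ -\circ Q\colon\Ex(\D,\U)\to\Ex_\Ssc(\C,\U) \]
is an equivalence for every extriangulated category $\U$. If $\Ssc=\{0\to N\mid N\in\N\}$ for a subcategory $\N$, we write $\Ex_\N(\C,\U)$ and call $\D$ the \emph{quotient} of $\C$ by $\N$.
\end{dfn}

A localization is unique up to equivalence. The universal property in \cite[Theorem 3.5]{NOS} implies the one above. We do not require $Q$ to be essentially surjective.

\begin{dfn}[cf.\ \cite{GNP}]
For a functor $H\colon\C\to\Ab$, define $\E H$ by $(\E H)(A)=\E(-,A)\otimes_\C H$. This group is generated by the biadditive symbols $\delta\otimes h$ with $\delta\in\E(C,A)$ and $h\in H(C)$, subject to $c^*\delta\otimes h'=\delta\otimes H(c)h'$. Let $\E^nH$ be the $n$-th iterate, and put $\E^n(X,-)=\E^n\C(X,-)$. Thus $\E^n$ is the $n$-th tensor power of the bimodule $\E$, and
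\[ (\E^nH)(Y)=\E^n(-,Y)\otimes_\C H. \]
For $K\colon\C^\op\to\Ab$ we put $(K\E^n)(X)=K\otimes_\C\E^n(X,-)$.

Let $\C^\bullet$ be the preadditive category with objects $X\sh n$ ($X\in\C$, $n\in\Z$), in which the group of morphisms $X\sh m\to Y\sh n$ is $\E^{n-m}(X,Y)$ for $n\ge m$ and is zero otherwise. Composition is the tensor product. We write $X=X\sh0$.
\end{dfn}

An $\sfr$-triangle gives a complex in $\C^\bullet$, unbounded on both sides:
\begin{equation}\label{Long}
\cdots\to A\sh n\xr xB\sh n\xr yC\sh n\xr\delta A\sh{n+1}\to\cdots.
\end{equation}

\begin{dfn}
A \emph{$\delta$-functor} from $\C$ to an abelian category $\B$ is a functor $G\colon\C^\bullet\to\B$ making all the complexes \eqref{Long} exact. Equivalently, it consists of functors $G^n\colon\C\to\B$ for $n\in\Z$ and connecting morphisms $G^n(C)\to G^{n+1}(A)$, additive and natural in $\delta\in\E(C,A)$, which give long exact sequences. When $\B=\Ab$, we denote the action of $\xi\in\E^n(X,Y)$ on $g\in G^m(X)$ by $\xi\cdot g$.
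\end{dfn}

\begin{ex}\label{ExVect}
Let $k$ be a prime field and $\kappa$ an infinite cardinal. The category $\V_\kappa$ of $\Z$-graded $k$-vector spaces of dimension at most $\kappa$ is triangulated, and its distinguished triangles are precisely the long exact sequences. Suppose that $\C$ is $k$-linear. Then every functor $\C\to\Ab$ takes values in $k$-vector spaces. Hence the category of $\delta$-functors $\C\to\Ab$ is the increasing union of the full subcategories $\Ex(\C,\V_\kappa)$.
\end{ex}

\section{Localization as a Serre quotient}\label{SecSerre}

An essentially small preadditive category $\mathscr P$ has a \emph{free abelian category} $\mathrm{Fr}(\mathscr P)$, again essentially small \cite{F1,Ad}. For every abelian category $\B$, restriction is an equivalence from exact functors $\mathrm{Fr}(\mathscr P)\to\B$ to additive functors $\mathscr P\to\B$. Each object of $\mathrm{Fr}(\mathscr P)$ is a subquotient of a finite direct sum of objects of $\mathscr P$.

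\begin{dfn}
The \emph{abelian envelope} $\A(\C)$ is the quotient of $\mathrm{Fr}(\C^\bullet)$ by the Serre subcategory generated by the cohomology objects of all complexes \eqref{Long}. For a set $\Ssc$ of morphisms in $\C$, let $\A(\C)_\Ssc$ be the quotient of $\A(\C)$ by the Serre subcategory generated by the kernels and cokernels of $s\sh n$ for $s\in\Ssc$ and $n\in\Z$.
\end{dfn}

By construction, exact functors $\A(\C)\to\B$ form a category equivalent to that of $\delta$-functors $\C\to\B$. Those which factor through $\A(\C)_\Ssc$ correspond to the $\delta$-functors inverting $\Ssc$ in every degree. The shift of $\C^\bullet$ induces automorphisms $\sh1$ of both abelian categories.

An exact functor between categories of this kind is \emph{graded} if it is equipped with an isomorphism of commutation with $\sh1$. Let $\Gr(-,-)$ denote the category of graded exact functors and compatible natural transformations. An exact functor $F\colon\C\to\U$ induces $\C^\bullet\to\U^\bullet$, and hence $\A(F)\in\Gr(\A(\C),\A(\U))$. A sequence $A\to B\to C\to A\sh1$ in $\A(\C)$ is \emph{distinguished} if it is isomorphic to the image of an $\sfr$-triangle.

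\subsection{Statement of the main theorem}

\begin{thm}\label{ThmMain}
Let $\C$ be an extriangulated category.
\begin{enumerate}
\item The canonical map $\E^n(X,Y)\to\A(\C)(X,Y\sh n)$ is bijective for all $X,Y\in\C$ and $n\ge0$.
\item Assume that $\C$ is linear over a field. Then $Q\in\Ex_\Ssc(\C,\D)$ is a localization if and only if the following conditions hold.
\begin{itemize}
\item[(L1)] The induced functor $\A(\C)_\Ssc\to\A(\D)$ is an equivalence.
\item[(L2)] For every $\U$ and every $F\in\Ex_\Ssc(\C,\U)$, the induced graded functor $\A(\D)\simeq\A(\C)_\Ssc\to\A(\U)$ preserves distinguished sequences.
\end{itemize}
\end{enumerate}
\end{thm}

Given (L1), condition (L2) is automatic when every $\sfr$-triangle of $\D$ is isomorphic to the image of one in $\C$. In general it is not an effective condition, and Theorem~\ref{ThmUndec} shows that there is no effective criterion for existence. The essential assertion in (2) is the necessity of (L1). Let us draw its consequences before giving the proof.

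\begin{cor}\label{CorMain}
Let $\C$ be linear over a field, and let $Q\colon\C\to\D$ be a localization by $\Ssc$.
\begin{enumerate}
\item $\E_\D^n(QX,QY)\cong\A(\C)_\Ssc(X,Y\sh n)$ for all $X,Y\in\C$ and $n\ge0$.
\item Let $G\colon\D\to\T$ be an exact functor to a triangulated category. For every $W\in\D$, the object $GW$ is a direct summand of a finite direct sum $\bigoplus_i(GQX_i)[n_i]$ with $X_i\in\C$ and $n_i\in\Z$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Combine (L1) with Theorem~\ref{ThmMain}\,(1) for $\D$.

(2) The category $\md\T$ of finitely presented functors $\T^\op\to\Ab$ is abelian, and representable functors are both projective and injective in it \cite{F2}. The $\delta$-functor $W\sh n\mapsto\T(-,GW[n])$ gives an exact functor $\A(\D)\to\md\T$. By (L1), $W$ is a subquotient of some $\bigoplus_iQX_i\sh{n_i}$. Hence $\T(-,GW)$ is a subquotient of $\T(-,\bigoplus_iGQX_i[n_i])$. It is a subobject by projectivity, and then a direct summand by injectivity.
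\end{proof}

\subsection{Construction of $\delta$-functors}

A functor to $\Ab$ is \emph{half exact} if it sends every conflation to a sequence exact in the middle. The next lemma is the form of the long exact sequences of \cite[Section 3]{GNP} that we need.

\begin{lem}\label{LemSat}
Let $H\colon\C\to\Ab$ be half exact. For every $\sfr$-triangle $A\xr xB\xr yC\dr\delta$, the sequence
\[ H(B)\to H(C)\xr{\delta\otimes-}\E H(A)\to\E H(B)\to\E H(C) \]
is exact. In particular, $\E H$ is half exact.
\end{lem}
\begin{proof}
The sequence is clearly a complex. Suppose that $\delta\otimes h=0$. The functor $\E(-,A)$ is the directed union of its subfunctors $\E_{\delta'}$ generated by single elements $\delta'\in\E(C',A)$. Thus $\delta\otimes h$ vanishes in $\E_{\delta'}\otimes_\C H$ for some $\delta'$ and some $c$ with $\delta=c^*\delta'$. Realize $\delta'$ by $A\to B'\xr{y'}C'$. By (E1), $\E_{\delta'}$ is the cokernel of $\C(-,y')$, so $\E_{\delta'}\otimes_\C H$ is the cokernel of $H(y')$. Hence $H(c)h=H(y')h'$ for some $h'$. Applying $H$ to the conflation $B\to C\oplus B'\to C'$ of (E2), we find that $(h,-h')$ comes from $H(B)$. So $h$ lies in the image of $H(y)$. This proves exactness at $H(C)$, for every $\sfr$-triangle.

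By taking direct sums, any element of $\E H(A)$ can be written as $\rho\otimes h$ with $\rho\in\E(Z,A)$. Suppose that $x_*\rho\otimes h=0$, and let $p\colon Y\to Z$ be the deflation in a realization of $x_*\rho$. The first part gives $h=H(p)h'$, so $\rho\otimes h=p^*\rho\otimes h'$. Since $x_*p^*\rho=0$, we have $p^*\rho=c^*\delta$ for some $c$ by (E1). Thus $\rho\otimes h=\delta\otimes H(c)h'$.

In the same way, an element in the kernel of $\E H(B)\to\E H(C)$ can be written as $\rho'\otimes h'$ with $y_*\rho'=0$. By (E1), $\rho'$ is in the image of $x_*$.
\end{proof}

\begin{dfn}
For a half exact $K\colon\C^\op\to\Ab$, put
\[ \Psi(K)^n=\E^n(K^\vee),\qquad\Psi(K)^{-n}=(K\E^n)^\vee\qquad(n\ge0). \]
The connecting maps starting in non-negative degrees are $\delta\otimes-$, and the others are dual to $-\otimes\delta$. By Lemma~\ref{LemSat} for $\C$ and $\C^\op$ and the exactness of $(-)^\vee$, this is a $\delta$-functor.

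For a $\delta$-functor $G\colon\C\to\Ab$, put $\wh G^n=G^n$ for $n\le0$ and $\wh G^n=\E^nG^0$ for $n\ge0$. This is also a $\delta$-functor by Lemma~\ref{LemSat}.
\end{dfn}

\begin{lem}\label{LemRoof}
Let $G$ and $K$ be as above, and let $f\colon G^0\to K^\vee$ be a natural transformation. There are morphisms of $\delta$-functors
\[ G\longleftarrow\wh G\longrightarrow\Psi(K) \]
given in each degree $n\ge0$ by $\xi\otimes g\mapsto\xi\cdot g$ and by $\E^nf$, respectively.
\end{lem}
\begin{proof}
In negative degrees, take the identity for the first morphism. For the second, send $g\in G^{-n}(X)$ to the homomorphism
\[ (K\E^n)(X)\to\mathbb Q/\Z,\qquad u\otimes\xi\mapsto f(\xi\cdot g)(u), \]
where $\xi\in\E^n(X,Y)$ and $u\in K(Y)$. It is well defined because $f$ is natural. Compatibility with morphisms and connecting maps is the associativity of the action of $\C^\bullet$ on $G$.
\end{proof}

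The following lemma lets us descend from double duals.

\begin{lem}\label{LemDescent}
For every $H\colon\C\to\Ab$ and $n\ge0$, the sequence
\[ 0\to H\xr{\iota_H}H^{\vee\vee}\xr{\iota_{H^{\vee\vee}}-(\iota_H)^{\vee\vee}}H^{\vee\vee\vee\vee} \]
is exact after applying $\E^n$.
\end{lem}
\begin{proof}
Put $e=(\iota_H)^\vee$, $d_0=(\iota_{H^{\vee\vee}})^\vee$, $d_1=(\iota_H)^{\vee\vee\vee}$, $s=\iota_{H^\vee}$ and $t=\iota_{H^{\vee\vee\vee}}$. Then $ed_0=ed_1$, $es=\id$, $d_0t=\id$ and $d_1t=se$. So $e$ is a split coequalizer of $d_0$ and $d_1$, and it is preserved by any functor. We have, naturally in $H$,
\[ \big((\E^nH)(Y)\big)^\vee\cong\operatorname{Nat}(\E^n(-,Y),H^\vee). \]
Hence the sequence in question has an exact dual. Since $(-)^\vee$ is faithful and exact, the sequence is exact.
\end{proof}

\begin{prop}\label{PropOp}
Let $X,Y\in\C$ and $n\ge0$. Let $\theta_G\colon G^0(X)\to G^n(Y)$ be a family of maps, natural in the $\delta$-functor $G\colon\C\to\Ab$. Then there is a unique $\xi\in\E^n(X,Y)$ such that $\theta_G(g)=\xi\cdot g$ for all $G$ and $g$.
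\end{prop}
\begin{proof}
Put $P=\C(X,-)$ and $G_X=\Psi(P^\vee)$. Then $G_X^0=P^{\vee\vee}$ and $\wh{G_X}=G_X$. Put
\[ u=\iota_P(\id_X),\qquad t=\theta_{G_X}(u)\in(\E^nP^{\vee\vee})(Y). \]
For any half exact $K$ and any $f\colon P^{\vee\vee}\to K^\vee$, Lemma~\ref{LemRoof} and naturality give
\begin{equation}\label{EqNat}
\theta_{\Psi(K)}(f(u))=(\E^nf)(t).
\end{equation}
Take $K=P^{\vee\vee\vee}$. The two choices $f=\iota_{P^{\vee\vee}}$ and $f=(\iota_P)^{\vee\vee}$ agree on $u$, so they give the same element $(\E^nf)(t)$. By Lemma~\ref{LemDescent}, there is a unique $\xi\in(\E^nP)(Y)=\E^n(X,Y)$ with $t=(\E^n\iota_P)(\xi)=\xi\cdot u$. This already proves uniqueness.

Now let $G$ be arbitrary and $g\in G^0(X)$. Let $\gamma\colon P\to G^0$ correspond to $g$, and put $K=(G^0)^\vee$. Apply Lemma~\ref{LemRoof} to $\iota_{G^0}$, and \eqref{EqNat} to $f=\gamma^{\vee\vee}$. We obtain
\[ (\E^n\iota_{G^0})(\theta_{\wh G}(g))=\theta_{\Psi(K)}(\iota_{G^0}(g))=(\E^n\gamma^{\vee\vee})(t)=(\E^n\iota_{G^0})(\xi\otimes g). \]
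As $\E^n\iota_{G^0}$ is injective by Lemma~\ref{LemDescent}, we have $\theta_{\wh G}(g)=\xi\otimes g$. Naturality for $\wh G\to G$ gives $\theta_G(g)=\xi\cdot g$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{ThmMain}\,{\rm(1)}]
A morphism $\theta\colon X\to Y\sh n$ in $\A(\C)$ acts naturally on all $\delta$-functors $\C\to\Ab$. By Proposition~\ref{PropOp}, exactly one $\xi\in\E^n(X,Y)$ acts in the same way. Then every exact functor $\A(\C)\to\Ab$ annihilates $\theta-\xi$. One such functor is faithful by the Freyd--Mitchell theorem, so $\theta=\xi$. Injectivity follows from the uniqueness of $\xi$.
\end{proof}

\begin{lem}\label{LemGr}
The functor $\Ex(\C,\U)\to\Gr(\A(\C),\A(\U))$ is fully faithful. Its essential image consists of the functors preserving distinguished sequences. Moreover, $F$ inverts $\Ssc$ if and only if $\A(F)$ factors through $\A(\C)_\Ssc$.
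\end{lem}
\begin{proof}
By the universal property, a graded exact functor $\A(\C)\to\A(\U)$ amounts to a $\delta$-functor $G\colon\C\to\A(\U)$ with an isomorphism of $\delta$-functors $G^{\bullet+1}\cong G^\bullet\sh1$. Using this isomorphism, we identify $\Gr(\A(\C),\A(\U))$ up to equivalence with the category of pairs $(G^0,\psi)$, where $G^0\colon\C\to\A(\U)$ is a functor and
\[ \psi\colon\E(C,A)\to\A(\U)(G^0C,(G^0A)\sh1) \]
is a natural homomorphism making the images of \eqref{Long} exact. Morphisms are the natural transformations compatible with $\psi$.

By Theorem~\ref{ThmMain}\,(1) for $n=0,1$, the category $\Ex(\C,\U)$ is the full subcategory of pairs which take values in $\U$ and preserve $\sfr$-triangles. Suppose that a pair preserves distinguished sequences. The conflations $X\xr{\id}X\to0$ show that it is isomorphic to a pair with values in $\U$. The latter preserves $\sfr$-triangles, since these are closed under isomorphisms. The last assertion holds because $\U\to\A(\U)$ is fully faithful.
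\end{proof}

We also need a theorem of Makkai \cite{Ma}, in the additive form of \cite{K1,PR}. For an essentially small abelian category $\B$, let $\Ex(\B,\Ab)$ be the category of exact functors. Then \emph{evaluation is an equivalence from $\B$ to the category of functors $\Ex(\B,\Ab)\to\Ab$ which preserve products and filtered colimits}. Consequently, an exact functor $\B\to\B'$ is an equivalence as soon as $\Ex(\B',\Ab)\to\Ex(\B,\Ab)$ is one.

\begin{proof}[Proof of Theorem~\ref{ThmMain}\,{\rm(2)}]
Suppose that $Q$ is a localization. The category $\C$ is linear over a prime field $k$. Taking $\U=\D$ in Definition~\ref{DefLoc}, we see that the exact functors $\mathrm{Id}_\D$ and $Q$ have isomorphic endomorphism rings. The second ring is a $k$-algebra, so $\D$ is $k$-linear.

Now take $\U=\V_\kappa$ for all $\kappa$. By Example~\ref{ExVect}, restriction is an equivalence from $\delta$-functors $\D\to\Ab$ to $\delta$-functors $\C\to\Ab$ inverting $\Ssc$. In other words,
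\[ \Ex(\A(\D),\Ab)\to\Ex(\A(\C)_\Ssc,\Ab) \]
is an equivalence. Makkai's theorem gives (L1).

Next let $Q$ be any functor satisfying (L1). For every $\U$ we have an equivalence
\[ \Gr(\A(\D),\A(\U))\to\Gr(\A(\C)_\Ssc,\A(\U)). \]
By Lemma~\ref{LemGr}, it restricts to the functor $\Ex(\D,\U)\to\Ex_\Ssc(\C,\U)$ between full subcategories. This functor is therefore fully faithful. By the same lemma, it is essentially surjective for all $\U$ exactly when (L2) holds.
\end{proof}

The Serre quotient is meaningful even when no localization exists. For instance, it determines the possible kernels of exact functors.

\begin{cor}
Let $\C$ be linear over a field. An object $X$ is annihilated by all exact functors inverting $\Ssc$ if and only if $X=0$ in $\A(\C)_\Ssc$.
\end{cor}
\begin{proof}
If $X=0$ in $\A(\C)_\Ssc$ and $F\in\Ex_\Ssc(\C,\U)$, then $FX$ vanishes in $\A(\U)$, hence in $\U$. Conversely, a faithful exact functor $\A(\C)_\Ssc\to\Ab$ gives an object of $\Ex_\Ssc(\C,\V_\kappa)$ for some $\kappa$. It annihilates $X$ only if $X=0$ in $\A(\C)_\Ssc$.
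\end{proof}

\section{Existence and non-existence of quotients}\label{SecExistence}

\subsection{Thick subcategories}

Following \cite{NOS}, an additive subcategory $\N\subseteq\C$ is \emph{thick} if it is closed under direct summands and contains the third term of a conflation whenever it contains two. The kernel of an exact functor is thick. Let $\Lcal$ be the set of inflations with cone in $\N$, and $\Rcal$ the set of deflations with cocone in $\N$. Let $[\N]$ be the ideal of morphisms factoring through $\N$.

\begin{lem}[{\cite[Lemma 4.7]{NOS}}]\label{LemNOS}
The sets $\Lcal$ and $\Rcal$ contain the isomorphisms and are closed under composition. Each $r\in\Rcal$ is monic in $\C/[\N]$. If $f$ and $r\in\Rcal$ have the same codomain, then $fr'=rf'$ for some $f'$ and $r'\in\Rcal$. Dually, if $f$ and $l\in\Lcal$ have the same domain, then $l'f=f'l$ for some $f'$ and $l'\in\Lcal$.
\end{lem}

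Thus $\Rcal$ admits a calculus of right fractions in $\C/[\N]$. Let $\wC$ be the resulting additive category and $q\colon\C\to\wC$ the canonical functor. Each morphism in $\wC$ has the form $q(f)q(r)^{-1}$ with $r\in\Rcal$. We have $q(f)=0$ if and only if $fr\in[\N]$ for some $r\in\Rcal$.

\subsection{Case {\rm(A)}: Quotients by generating subcategories}

Call $\N$ \emph{generating} if every object of $\C$ admits a deflation from an object of $\N$, and \emph{cogenerating} in the dual case. A biresolving subcategory in the sense of \cite{NOS} is a thick subcategory with both properties.

\begin{thm}\label{ThmGen}
Let $\N$ be a generating or cogenerating thick subcategory of an extriangulated category $\C$. There are a triangulated category $\T=\T(\C,\N)$ and an exact functor $Q\colon\C\to\T$ with the following properties.
\begin{enumerate}
\item $\Ex(\T,\U)\to\Ex_\N(\C,\U)$ is an equivalence for every triangulated category $\U$.
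\item The kernel of $Q$ is $\N$.
\item The smallest extension-closed subcategory $\D\subseteq\T$ containing $Q(\C)$ is the quotient of $\C$ by $\N$.
\end{enumerate}
\end{thm}

By duality we may assume that $\N$ is generating. For each $C$, choose an $\sfr$-triangle
\[ \Omega C\to N_C\xr{p_C}C\dr{\omega_C}\qquad(N_C\in\N). \]

\begin{lem}
The functor $q$ inverts $\Lcal$.
\end{lem}
\begin{proof}
Let $A\xr lB\xr yN\dr\delta$ be an $\sfr$-triangle with $N\in\N$. By (E4) there are an $\sfr$-triangle $K\to N_B\xr{yp_B}N\dr\theta$ and $\beta\colon K\to A$ with $\beta_*\theta=\delta$. Thickness gives $K\in\N$. By the dual of (E2) there is a conflation $K\to N_B\oplus A\xr{[b\ -l]}B$. Its deflation is in $\Rcal$ and $q(N_B)=0$, so $q(l)$ is invertible.
\end{proof}

For an $\sfr$-triangle $A\xr xB\xr yC\dr\delta$, apply (E3) to $\delta$ and $\omega_C$. We get $l\colon A\to M$ in $\Lcal$ and an $\sfr$-triangle
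\begin{equation}\label{EqM}
\Omega C\xr mM\xr eB\dr{y^*\omega_C}\qquad\text{with}\quad el=x,\quad l_*\delta=-m_*\omega_C.
\end{equation}
Put $\partial\delta=-q(l)^{-1}q(m)\in\wC(\Omega C,A)$. For $c\colon C'\to C$, put $\Omega c=\partial(c^*\omega_C)$.

\begin{lem}\label{LemPartial}
The following holds.
\begin{enumerate}
\item If $f_*\delta=a_*\omega_C$, then $q(f)\partial\delta=q(a)$. In particular, $\partial\delta$ is independent of the choice of \eqref{EqM}, and $\partial\omega_C=\id$.
\item The map $\partial$ is additive and satisfies $\partial(f_*\delta)=q(f)\partial\delta$ and $\partial(c^*\delta)=\partial\delta\circ\Omega c$.
\item $\Omega$ induces an additive endofunctor of $\wC$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose $l'f=f'l$ with $l'\in\Lcal$. Then $(l'a+f'm)_*\omega_C=0$, so $l'a+f'm$ factors through $N_C$. Hence $q(l')q(a)=-q(f')q(m)=q(l')q(f)\partial\delta$, and we cancel $q(l')$.

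(2) Choose $l_1\in\Lcal$ and $a$ with $(l_1f)_*\delta=a_*\omega_C$. By (1), $q(l_1)\partial(f_*\delta)=q(a)=q(l_1f)\partial\delta$, which gives the first formula. Applying it to $l_*c^*\delta=-m_*c^*\omega_C$ gives the second. For $\delta,\delta'\in\E(C,A)$, two uses of \eqref{EqM} give a single $l_2\in\Lcal$ with $(l_2)_*\delta=a_*\omega_C$ and $(l_2)_*\delta'=a'_*\omega_C$ for some $a,a'$. Additivity now follows from (1).

(3) By (1) and (2), $\Omega\colon\C\to\wC$ is an additive functor. It annihilates $\N$ by thickness. Let $r\colon C'\to C$ be in $\Rcal$. By (E4) there are an $\sfr$-triangle $K\to N_{C'}\to C\dr\theta$ and $\alpha\colon\Omega C'\to K$ in $\Lcal$ with $\alpha_*\omega_{C'}=r^*\theta$. Thus $q(\alpha)=\partial\theta\circ\Omega r$. Since the middle term of $\theta$ is in $\N$, the morphism $m$ in \eqref{EqM} for $\theta$ belongs to $\Lcal$. So $\partial\theta$ is invertible, and hence so is $\Omega r$.
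\end{proof}

To each $\sfr$-triangle we associate the \emph{standard triangle}
\[ \Omega C\xr{-\partial\delta}A\xr{q(x)}B\xr{q(y)}C. \]
By Lemma~\ref{LemPartial}, morphisms of $\sfr$-triangles give morphisms of standard triangles.

\begin{prop}
The sequences isomorphic to standard triangles make $(\wC,\Omega)$ a left triangulated category in the sense of \cite{BM}.
\end{prop}
\begin{proof}
\emph{Existence of triangles.} The conflation $A\xr\id A\to0$ gives the trivial triangle. A morphism $q(f)q(r)^{-1}$ with codomain $C$ becomes $q([f\ p_C])$ after an isomorphism of its domain, and $[f\ p_C]$ is a deflation by (E2).

\emph{Rotation.} Through $q(l)$, the standard triangle of \eqref{EqM} is isomorphic to
\[ \Omega B\xr{-\Omega y}\Omega C\xr{-\partial\delta}A\xr{q(x)}B. \]

\emph{Completion of squares.} The following three operations on an $\sfr$-triangle do not change its standard triangle up to isomorphism.
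\begin{itemize}
\item[(a)] Pull back along $r\colon C_1\to C$ in $\Rcal$. By (E3), the new $\sfr$-triangle maps to the old one by $(\id,b,r)$ with $b\in\Rcal$.
\item[(b)] Replace $y$ by $yr$ with $r\in\Rcal$. By (E4), the new $\sfr$-triangle maps to the old one by $(a,r,\id)$ with $a\in\Rcal$.
\item[(c)] Replace $y$ by $[j\ y]$, where $j\colon N\to C$ and $N\in\N$. By (E2), the old $\sfr$-triangle maps to the new one by $(a,\col01,\id)$ with $a\in\Lcal$.
\end{itemize}
Suppose given two standard triangles with deflations $y,y'$, and morphisms $\beta,\gamma$ in $\wC$ with $q(y')\beta=\gamma q(y)$. Apply (a) once and (b) twice to the first triangle. We may then assume successively that $\gamma=q(c)$, that $\beta=q(b)$, and that $cy-y'b=ji$ factors through some $N\in\N$. Apply (c) to the second triangle and replace $b$ by $\col ib$. The square now commutes in $\C$, and axiom (ET3)$^\op$ extends it to a morphism of $\sfr$-triangles.

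\emph{Octahedral axiom.} By the preceding axioms and the five lemma, a triangle is determined up to isomorphism by its last morphism. By the first paragraph, applied twice, every composable pair in $\wC$ is isomorphic to the image of a composable pair of deflations $y,z$. For such a pair, (E4) gives morphisms of $\sfr$-triangles $(\alpha,\id,z)$ and $(\beta,y,\id)$, together with the standard triangle
\[ \Omega E\xr{-\partial\delta\circ\Omega m}A\xr{q(\alpha)}K\xr{q(\beta)}E. \]
These form the required octahedron.
\end{proof}

We recall the \emph{stabilization} $\sigma\colon\wC\to\T$ of a left triangulated category \cite{He,KV,Be}; see also \cite{C2}. The category $\T$ is triangulated, $\sigma$ is a triangle functor, every object of $\T$ is a shift of some $\sigma X$, and
\[ \T(\sigma X,\sigma Y)=\varinjlim_i\wC(\Omega^iX,\Omega^iY). \]
For triangulated $\U$, composition with $\sigma$ is an equivalence from triangle functors $\T\to\U$ to triangle functors $\wC\to\U$. The inverse extends a functor $F'$ by $(\sigma X)[n]\mapsto(F'X)[n]$, and a natural transformation $\eta$ by $\eta_X[n]$. We put $\T(\C,\N)=\T$ and $Q=\sigma q$.

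\begin{proof}[Proof of Theorem~\ref{ThmGen}\,{\rm(1),(2)}]
(1) Let $\U$ be triangulated and $(F,\phi)\in\Ex_\N(\C,\U)$. Then $F$ inverts $\Rcal$, so $F=F'q$ for a unique $F'$. Since $FN_C=0$, the morphism $\zeta_C=\phi(\omega_C)[-1]\colon(FC)[-1]\to F\Omega C$ is invertible. By \eqref{EqM},
\begin{equation}\label{EqPhi}
\phi(\delta)[-1]=F'(\partial\delta)\circ\zeta_C.
\end{equation}
Taking $\delta=c^*\omega_C$ shows that $\zeta$ is natural, and then \eqref{EqPhi} shows that $(F',\zeta)$ is a triangle functor. Conversely, for a triangle functor $(F',\zeta)$, formula \eqref{EqPhi} makes $F'q$ an exact functor by Lemma~\ref{LemPartial}. In particular, $Q$ is exact. A natural transformation is compatible with $\phi$ if and only if it is compatible with $\zeta$, again by \eqref{EqPhi}. So $\Ex_\N(\C,\U)$ is the category of triangle functors $\wC\to\U$, and (1) follows.

(2) If $QX=0$, then $Y=\Omega^iX$ vanishes in $\wC$ for some $i$. So some $r\colon Y'\to Y$ in $\Rcal$ lies in $[\N]$. Since $r$ is monic in $\C/[\N]$, there is a split epimorphism $e\colon N\to Y'$ with $N\in\N$. The deflation $[e\ p_{Y'}]$ splits, so $Y'$ is a direct summand of $N\oplus N_{Y'}$. Thickness now gives $Y'\in\N$, then $Y\in\N$, and finally $X\in\N$.
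\end{proof}

For (3), we show that the relevant part of an arbitrary target embeds into a triangulated category. Call a class $\mathcal X$ of objects in an extriangulated category $\U$ \emph{looped} if each $Y\in\mathcal X$ admits a conflation $Y'\to0\to Y$ with $Y'\in\mathcal X$. The union $\U^\infty$ of all looped classes is looped. The second assertion of the next lemma is close to results of Tattar \cite{T}.

\begin{lem}\label{LemLoop}
The subcategory $\U^\infty\subseteq\U$ is extension-closed. If $\V$ is an extriangulated category with $\V=\V^\infty$, then $\V\to\T(\V,0)$ identifies $\V$ with an extension-closed subcategory.
\end{lem}
\begin{proof}
Let $A\to B\to C$ be a conflation with $A,C\in\U^\infty$. Choose conflations $A'\to0\to A$ and $C'\to0\to C$ with $A',C'\in\U^\infty$. By (E3) there are conflations $A\to M\to0$ and $C'\to M\to B$. Thus $M\cong A$, and there is a conflation $A'\to0\to M$. Now (E4) gives conflations $B'\to0\to B$ and $A'\to B'\to C'$. Hence the extensions of two objects of $\U^\infty$ form a looped class, which is contained in $\U^\infty$.

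If $\V=\V^\infty$, the zero objects form a generating thick subcategory. Here $\Rcal$ consists of isomorphisms, so $\widetilde\V=\V$. By (E1) and its dual, $\omega_C$ induces bijections
\[ \V(\Omega C,A)\cong\E_\V(C,A),\qquad\V(C',C)\cong\E_\V(C',\Omega C). \]
So $\partial$ is bijective and $\Omega$ is fully faithful. Therefore $\V\to\T(\V,0)$ is fully faithful, and it is bijective on extensions by \eqref{EqPhi}. Since it is exact, its essential image is extension-closed, and is equivalent to $\V$ by \cite[Proposition 2.13]{NOS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmGen}\,{\rm(3)}]
The image of any functor in $\Ex_\N(\C,\U)$ is looped, by the images of the $\sfr$-triangles $\omega_C$. In particular $Q(\C)\subseteq\D^\infty$, so $\D=\D^\infty$ by Lemma~\ref{LemLoop}.

By (1) for $(\D,0)$, the inclusion $\D\subseteq\T$ extends to a triangle functor $\T(\D,0)\to\T$. It is fully faithful on $\D$. In both categories, any finite set of objects lies in $\D[n]$ for large $n$. Hence this functor is an equivalence. Applying (1) to $(\C,\N)$ and to $(\D,0)$, we conclude that
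\begin{equation}\label{EqRes}
\Ex(\D,\U)\to\Ex_\N(\C,\U)
\end{equation}
is an equivalence for triangulated $\U$.

Let $\U$ be arbitrary. The functors on both sides of \eqref{EqRes} take values in $\V=\U^\infty$. By Lemma~\ref{LemLoop}, we may regard $\V$ as an extension-closed subcategory of $\T'=\T(\V,0)$. For $G\in\Ex(\D,\T')$, the subcategory $G^{-1}(\V)\subseteq\D$ is extension-closed. So $G$ takes values in $\V$ if and only if $GQ$ does. The equivalence \eqref{EqRes} for $\T'$ thus restricts to the required one for $\U$.
\end{proof}

\begin{ex}\label{ExSing}
Let $\C$ be the category of finite-dimensional modules over $k[x,y]/(x,y)^2$, and let $\N$ consist of the projective modules. By (1), $\T$ is the stabilization of the stable module category, that is, the singularity category \cite{KV}. We have $k[-1]\cong k^2$ in $\T$, and
\[ \T(k^a,k^b)=\varinjlim_i\Hom_k(k^{2^ia},k^{2^ib}). \]
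So $k^a\cong k^b$ in $\T$ only if $a=b$. Minimal syzygies are semisimple, so for every module $X$ we have $(QX)[-2]\cong k^a$ with $a$ even.

Regard a linear map $k^4\to k^2$ of rank one as a morphism $k[-2]\to k[-1]$. Its cocone is $k^3\oplus k[-1]\cong k^5$. Hence $k^5[2]$ is an extension of $k$ by $k$. It belongs to $\D$, but not to the essential image of $Q$. Thus the quotient exists, and it is not a localization of the underlying category of $\C$.
\end{ex}

\subsection{Case {\rm(B)}: Thick subcategories without a quotient}

The idea is as follows. Annihilating the middle term of a conflation lowers the degree of higher extensions. A quotient must realize the extensions of degree one which arise in this way, and Corollary~\ref{CorMain} may forbid the realizing object.

Let $k$ be a field and $m\ge2$. Let $\Lambda_m$ be the algebra given by the quiver
\[ z_{m-1}\leftarrow\cdots\leftarrow z_1\leftarrow v_0\to v_1\to\cdots\to v_m \]
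with all paths of length two equal to zero. Let $\Gamma$ be its quotient supported on $v_0,\dots,v_m$. We regard modules as representations. Let $S_i$ and $Z_j$ be the simple modules at $v_i$ and $z_j$, and put $Z_0=S_0$. The arrows give non-zero extensions $\delta_i\in\Ext^1(S_{i-1},S_i)$ for $1\le i\le m$, and non-split sequences
\[ Z_j\to J_j\to Z_{j-1}\dr{\omega_j}\qquad(1\le j\le m-1). \]
For vector spaces $U,U'$, the $\Gamma$-module $S_0\otimes U$ is injective, because $\Hom_\Gamma(Y,S_0\otimes U)=\Hom_k(Y_{v_0},U)$. The minimal projective resolution of $S_0$ gives
\begin{equation}\label{EqExt}
\Ext^m_\Gamma(S_0\otimes U,S_m\otimes U')\cong\Hom_k(U,U'),
\end{equation}
where $\delta_m\cdots\delta_1\otimes f$ corresponds to $f$.

For a $\Lambda_m$-module $X$, let $X'$ be its restriction to $v_0,\dots,v_m$. The remaining arrows define a complex of $\Gamma$-modules
\[ F_0X=\big(X'\to S_0\otimes X_{z_1}\to\cdots\to S_0\otimes X_{z_{m-1}}\big) \]
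with $X'$ in degree $0$. It depends exactly on $X$, and each $F_0J_j$ is acyclic.

For the undecidability theorem we also need coefficients. Let $\Theta$ be a finite-dimensional algebra. Let $M\ne0$ be a left $\Theta$-module, possibly infinite-dimensional, with a projective resolution $P$ of length at most $m-2$. Let $\C$ be the category of representations of $\Lambda_m$ in finite-dimensional right $\Theta$-modules. This is the module category of a finite-dimensional algebra. Taking total complexes, we get an exact functor
\[ F\colon\C\to D^b(\Md\Gamma),\qquad FX=F_0X\otimes_\Theta P. \]
We replace its target by the essentially small triangulated subcategory $\T$ generated by its image. For a $\Lambda_m$-module $Y$ and a right $\Theta$-module $K$, we have
\begin{equation}\label{EqF}
F(Y\otimes K)\cong F_0Y\otimes(K\otimes^{\mathbf L}_\Theta M).
\end{equation}

\begin{lem}\label{LemWidth}
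Each $FX$ is a finite direct sum of complexes, each of which has its cohomology in $m-1$ consecutive degrees.
\end{lem}
\begin{proof}
The object $FX$ is the cocone of a morphism $X'\otimes_\Theta P\to S_0\otimes V$, where $V\cong\bigoplus_iH^i(V)[-i]$ is a bounded complex of vector spaces. By injectivity, this morphism is determined by the maps $H^i(X'\otimes_\Theta P)\to S_0\otimes H^i(V)$. Write their images as $S_0\otimes U_i$ and choose complements $U_i'$ of $U_i$ in $H^i(V)$. Then
\[ FX\cong Y\oplus\bigoplus_i(S_0\otimes U'_i)[-i-1], \]
where $Y$ is the cocone of $X'\otimes_\Theta P\to\bigoplus_i(S_0\otimes U_i)[-i]$. This last morphism is surjective on cohomology. So $H^i(Y)$ embeds into $H^i(X'\otimes_\Theta P)$, which vanishes unless $2-m\le i\le0$.
\end{proof}

\begin{prop}\label{PropNo}
Let $\N\subseteq\C$ be a thick subcategory which contains all $J_j\otimes\Theta$ and is annihilated by $F$. Then the quotient of $\C$ by $\N$ does not exist.
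\end{prop}
\begin{proof}
Suppose that $Q\colon\C\to\D$ is a quotient, and choose an exact functor $G\colon\D\to\T$ with $GQ\cong F$. Write $\overline Y=Q(Y\otimes\Theta)$, and keep the names $\delta_i,\omega_j$ for the induced extensions in $\D$. Since $\overline J_j=0$, the dual of (E1) shows that
\[ \D(\overline Z_j,-)\to\E_\D(\overline Z_{j-1},-),\qquad g\mapsto g_*\omega_j \]
is bijective. Define $\varepsilon_j\in\E_\D(\overline Z_{j-1},\overline S_j)$ for $1\le j\le m$ as follows. Put $\varepsilon_1=\delta_1$. For $j<m$, write $\varepsilon_j=(g_j)_*\omega_j$ and put $\varepsilon_{j+1}=g_j^*\delta_{j+1}$. In $\D^\bullet$ we have $\varepsilon_{j+1}\omega_j=\delta_{j+1}\varepsilon_j$, and therefore
\[ \varepsilon_m\omega_{m-1}\cdots\omega_1=\delta_m\cdots\delta_1. \]

Realize $\varepsilon_m$ by a conflation $\overline S_m\to W\to\overline Z_{m-1}$. The functor $G$ sends each $\omega_j$ to an isomorphism. Using these to identify $G\overline Z_{m-1}$ with $(S_0\otimes M)[1-m]$, we obtain a distinguished triangle
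\[ S_m\otimes M\to GW\to(S_0\otimes M)[1-m]\xr u(S_m\otimes M)[1], \]
where $u$ corresponds to $\pm\id_M$ under \eqref{EqExt}. As $m\ge2$, this is a truncation triangle. So every endomorphism $e$ of $GW$ extends to an endomorphism of the triangle. Compatibility with $u$ shows that $H^0(e)=H^{m-1}(e)$ as elements of $\End_k(M)$.

By Corollary~\ref{CorMain}\,(2) and Lemma~\ref{LemWidth}, $\id_{GW}$ is a finite sum of endomorphisms $e_t$, each factoring through a complex whose cohomology lies in $m-1$ consecutive degrees. Such a complex has $H^0=0$ or $H^{m-1}=0$. In either case $H^0(e_t)=0$. Hence $\id_M=0$, a contradiction.
\end{proof}

\begin{thm}\label{ThmNo}
Over any field, let $\Lambda$ be the seven-dimensional algebra given by
\[ z_1\longleftarrow v_0\xr{\ a\ }v_1\xr{\ b\ }v_2,\qquad ba=0, \]
and let $J$ be the two-dimensional indecomposable module supported on $z_1$ and $v_0$. Then $\add J\subseteq\md\Lambda$ is the kernel of an exact functor, and in particular is thick. The quotient of $\md\Lambda$ by $\add J$ does not exist.
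\end{thm}
\begin{proof}
Take $m=2$ and $\Theta=M=k$. We have $FX=0$ exactly when $X'\to S_0\otimes X_{z_1}$ is invertible, that is, when $X\in\add J$. Apply Proposition~\ref{PropNo}.
\end{proof}

\begin{thm}\label{ThmUndec}
Let $k$ be a finite field or $\mathbb Q$. No algorithm decides, given a finite-dimensional $k$-algebra $\Lambda$ and $N\in\md\Lambda$, whether $\md\Lambda$ has a quotient by the thick subcategory generated by $N$.
\end{thm}
\begin{proof}
We first recall why it is undecidable whether a finitely presented $k$-algebra is zero. Let $\Pi$ be a finitely presented group with unsolvable word problem \cite{Boo}. For a word $w$, adjoin to $k\Pi$ two generators $a,b$ with the relation $a(w-1)b=1$. If $w=1$, the resulting algebra is zero. Otherwise $w-1$ has infinite rank on the countable-dimensional module $(k\Pi)^{(\mathbb N)}$. Then there are linear operators $a,b$ satisfying the relation, and the algebra is non-zero.

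Let $R=k\langle x_1,\dots,x_n\rangle/(r_1,\dots,r_t)$. By adding generators, we may assume that all $r_i$ have degree at most two. If their linear span contains a non-zero polynomial of degree at most one, then either $R$ is visibly zero or we can eliminate a generator. So the problem remains undecidable for presentations whose span contains no such polynomial. For each of these we construct, effectively, a pair $(\C,\N)$ which has a quotient if and only if $R=0$.

Let $V_1$ be the space of polynomials of degree at most one. Let $V_2$ be the space of polynomials of degree at most two, modulo the span of the $r_i$. By assumption $V_1\subseteq V_2$. The multiplication $V_1\times V_1\to V_2$ defines an algebra
\[ \Theta=\begin{pmatrix}k&V_1&V_2\\0&k&V_1\\0&0&k\end{pmatrix} \]
of global dimension at most two. Let $e_1,e_2,e_3$ be its diagonal idempotents. For $i=1,2$, the element $1\in V_1$ in position $(i,i+1)$ gives a monomorphism $e_{i+1}\Theta\to e_i\Theta$. Let $K_i$ be its cokernel. Take $m=4$ and $\C$ as above. Let $\N$ be the thick subcategory generated by the direct sum of the modules $J_j\otimes\Theta$ and $S\otimes K_i$, where $S$ runs through the simple $\Lambda_4$-modules.

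Suppose that $R\ne0$. Let $M=R^3$, on which $\Theta$ acts by matrix multiplication. The map $e_{i+1}M\to e_iM$ induced by $1\in V_1$ is the identity of $R$, so $K_i\otimes^{\mathbf L}_\Theta M=0$. By \eqref{EqF}, $F$ annihilates $\N$. By Proposition~\ref{PropNo}, there is no quotient.

Suppose that $R=0$, and let $H\in\Ex_\N(\C,\U)$. Fix a simple $\Lambda_4$-module $S$. The morphisms $H(S\otimes e_{i+1}\Theta)\to H(S\otimes e_i\Theta)$ are inflations with zero cone, and hence are invertible. Use them to identify the three objects with one object $Y$. The entries of $\Theta$ above the diagonal then give additive maps $\rho_{12},\rho_{23}\colon V_1\to\End(Y)$ and $\rho_{13}\colon V_2\to\End(Y)$ with
\[ \rho_{12}(v)\rho_{23}(v')=\rho_{13}(vv'),\qquad\rho_{12}(1)=\rho_{23}(1)=\id_Y. \]
It follows that all three maps agree on $V_1$. They extend to a ring homomorphism $k\langle x_1,\dots,x_n\rangle\to\End(Y)$, which agrees with $\rho_{13}$ in degrees at most two and so annihilates the $r_i$. Since $R=0$, we get $Y=0$.

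Using finite projective resolutions, we see that $H$ annihilates $S\otimes K$ for every finite-dimensional $\Theta$-module $K$. Thus $H$ annihilates all simple objects of $\C$, and hence all objects. The zero category is therefore a quotient of $\C$ by $\N$.
\end{proof}

\begin{thebibliography}{GNP}
\bibitem[Ad]{Ad} M. Adelman, \emph{Abelian categories over additive ones}, J. Pure Appl. Algebra 3 (1973).
\bibitem[BVP]{BVP} L. Barbieri-Viale, M. Prest, \emph{Definable categories and $\mathbb T$-motives}, Rend. Semin. Mat. Univ. Padova 139 (2018).
\bibitem[Be]{Be} A. Beligiannis, \emph{The homological theory of contravariantly finite subcategories: Auslander--Buchweitz contexts, Gorenstein categories and (co-)stabilization}, Comm. Algebra 28 (2000).
\bibitem[BM]{BM} A. Beligiannis, N. Marmaridis, \emph{Left triangulated categories arising from contravariantly finite subcategories}, Comm. Algebra 22 (1994).
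\bibitem[BTS]{BTS} R. Bennett-Tennenhaus, A. Shah, \emph{Transport of structure in higher homological algebra}, J. Algebra 574 (2021).
\bibitem[Boo]{Boo} W. W. Boone, \emph{The word problem}, Ann. of Math. 70 (1959).
\bibitem[B{\o}r]{Bor} E. D. B{\o}rve, \emph{Silting reduction and picture categories of $0$-Auslander extriangulated categories}, arXiv:2405.00593.
\bibitem[C1]{C1} X. Chen, \emph{Exact dg categories II: The embedding theorem}, arXiv:2406.11226.
\bibitem[C2]{C2} X.-W. Chen, \emph{The singularity category via the stabilization}, arXiv:2511.15387.
\bibitem[F1]{F1} P. Freyd, \emph{Representations in abelian categories}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966.
\bibitem[F2]{F2} P. Freyd, \emph{Stable homotopy}, Proc. Conf. Categorical Algebra (La Jolla, 1965), Springer, 1966.
\bibitem[Ga]{Ga} P. Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France 90 (1962).
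\bibitem[GNP]{GNP} M. Gorsky, H. Nakaoka, Y. Palu, \emph{Positive and negative extensions in extriangulated categories}, arXiv:2103.12482.
\bibitem[He]{He} A. Heller, \emph{Stable homotopy categories}, Bull. Amer. Math. Soc. 74 (1968).
\bibitem[HKR]{HKR} R. Henrard, S. Kvamme, A.-C. van Roosmalen, \emph{Auslander's formula and correspondence for exact categories}, Adv. Math. 401 (2022).
\bibitem[KV]{KV} B. Keller, D. Vossieck, \emph{Sous les cat\'egories d\'eriv\'ees}, C. R. Acad. Sci. Paris 305 (1987).
\bibitem[Kl]{Kl} J. Klemenc, \emph{The stable hull of an exact $\infty$-category}, Homology Homotopy Appl. 24 (2022).
\bibitem[K1]{K1} H. Krause, \emph{Exactly definable categories}, J. Algebra 201 (1998).
\bibitem[K2]{K2} H. Krause, \emph{Cohomological quotients and smashing localizations}, Amer. J. Math. 127 (2005).
\bibitem[Ma]{Ma} M. Makkai, \emph{A theorem on Barr-exact categories, with an infinitary generalization}, Ann. Pure Appl. Logic 47 (1990).
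\bibitem[MO]{MO} N. Mochizuki, Y. Ogawa, \emph{An enhanced extriangulated subquotient}, arXiv:2505.15534.
\bibitem[NOS]{NOS} H. Nakaoka, Y. Ogawa, A. Sakai, \emph{Localization of extriangulated categories}, J. Algebra 611 (2022); arXiv:2103.16907.
\bibitem[NP]{NP} H. Nakaoka, Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019).
\bibitem[NRS]{NRS} A. Neeman, A. Ranicki, A. Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. 136 (2004).
\bibitem[O]{O} Y. Ogawa, \emph{Localization of triangulated categories with respect to extension-closed subcategories}, arXiv:2205.12116.
\bibitem[OS]{OS} Y. Ogawa, A. Shah, \emph{A resolution theorem for extriangulated categories with applications to the index}, arXiv:2311.10576.
\bibitem[PR]{PR} M. Prest, R. Rajani, \emph{Structure sheaves of definable additive categories}, J. Pure Appl. Algebra 214 (2010).
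\bibitem[R]{R} W. Rump, \emph{The acyclic closure of an exact category and its triangulation}, J. Algebra 565 (2021).
\bibitem[T]{T} A. Tattar, \emph{Right triangulated categories: As extriangulated categories, aisles and co-aisles}, arXiv:2106.09107.
\bibitem[V]{V} J.-L. Verdier, \emph{Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes}, Ast\'erisque 239 (1996).
\end{thebibliography}

\end{document}
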